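\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\W}{\mathsf W}
\newcommand{\D}{\mathsf D}
\newcommand{\T}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathrm{alg}}

\title{Exponential Hardness of Posterior Sampling\\ Requires Shattering and Disorder Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shattering and transport disorder chaos are the usual explanations for the difficulty of sampling from high-dimensional random measures. They are known to defeat local Markov chains and stable algorithms. We prove a converse: a Bayesian posterior cannot be exponentially hard to sample unless both phenomena occur.

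We consider $n$ discrete parameters, an arbitrary prior, and $O(n)$ conditionally i.i.d.\ observations from an arbitrary channel with a bounded third likelihood moment. This covers spiked matrices and tensors, regression with any design of bounded norm, and planted constraint satisfaction problems. For each $\eps>0$ we show that one of two things happens. Either one fixed annealing algorithm samples the posterior to total variation error $\eps$ in time $e^{\eps n}$. Or, at a positive fraction of the smaller sample sizes, the posterior has exponentially many clusters at linear distance from each other, and redrawing a constant number of observations moves it by a linear transport distance.

In particular, the mere existence of stable Wasserstein samplers at all smaller sample sizes, however slow they are, yields a subexponential-time sampler in total variation. Quantitative forms of stability yield stretched-exponential and polynomial running times.
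\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mathcal A$ be an alphabet of size $q\ge2$ and put $\Sigma=\mathcal A^n$. A parameter $\theta\in\Sigma$ is drawn from a prior $\pi$. Given $\theta$, the observations $y_1,\dots,y_m$ are i.i.d., with density $r_\theta$ with respect to a reference probability measure $\nu$. The posterior after $j$ observations is
\[
\mu_j(x)\ \propto\ \pi(x)\prod_{i=1}^j r_x(y_i).
\]
We ask when one can sample from $\mu_m$ for data generated by the model.

Montanari and Wu \cite{MW23} approached this question through a diffusion process. Their sampler needs an accurate, Lipschitz estimate of the posterior mean. They constructed one for spiked matrices and for Gaussian-design regression at large signal-to-noise ratio, and obtained guarantees in Wasserstein distance. Sharp thresholds and total variation guarantees have since been proved for several particular models \cite{Li26,LSS26,DHMR26}. These proofs depend on detailed knowledge of the model at hand.

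The theory of obstructions is more general. A measure \emph{shatters} if it breaks into exponentially many distant clusters \cite{KMRSZ07,AC08}. It has \emph{transport disorder chaos} if a small change of the data moves it far in transport distance \cite{AMS22}. The first property slows down local Markov chains. The second rules out stable algorithms, a class that includes the diffusion sampler of \cite{AMS22}. El Alaoui, Montanari and Sellke \cite{AMS23} proposed transport chaos as a candidate characterization of hardness of sampling.

One half of such a characterization is false, since some chaotic measures are easy to sample \cite{LS24,MS25}. The other half asks whether a measure that avoids these obstructions is tractable. We prove this half for posteriors, at the exponential scale. The proof has two steps.
\begin{itemize}
\item[$(i)$] We compare an annealing algorithm with a process in which the Markov chain generates the data itself. The second process is always in equilibrium, whether or not the chain mixes. The relative entropy between the two is the information that a trajectory of the chain carries about the next observation.
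\item[$(ii)$] If this information remains large after exponentially many steps, we round the time-averaged likelihood into well-separated clusters. An entropy balance then shows that the clusters are exponentially small, and that fresh data rearrange their weights.
\end{itemize}

\subsection{The annealing process and the associated algorithm}

Suppose we hold a state $x$ meant to represent $\mu_j$. We run $M$ steps of a Markov chain that preserves $\mu_j$, visiting $x_1=x,x_2,\dots,x_M$. The trajectory defines a prediction for the next observation, to be compared with the Bayes prediction:
\begin{equation}\label{eq:pred}
\hat r_j=\frac1M\sum_{t=1}^M r_{x_t},\qquad\qquad \bar r_j=\sum_{x\in\Sigma}\mu_j(x)\,r_x .
\end{equation}
We then read $y_{j+1}$ and continue from a state $x_t$ chosen with probability proportional to $r_{x_t}(y_{j+1})$.

If $y_{j+1}$ had been drawn from $\hat r_j$ instead of $\bar r_j$, this procedure would be exact. So the chain need not explore the whole posterior. It only has to predict one observation well, and only when started in equilibrium. The time average $\hat r_j$ thus plays the part of the posterior mean oracle of \cite{MW23}.

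\subsection{The class of models}\label{sec:models}

\begin{assumption}\label{ass}
There are constants $\alpha>0$ and $\kappa\ge e$ such that $1\le m\le\alpha n$ and $\int r_x^3\,d\nu\le\kappa$ for all $x\in\Sigma$.
\end{assumption}

We assume no product structure, symmetry, smoothness or locality. In running times, each of the following counts as one operation: drawing from $\pi$, evaluating $\pi(x)$ up to normalization, evaluating $r_x(y)$, proposing a move, and an arithmetic step or uniform random draw.

\paragraph{Gaussian additive models.} Let $Y=\sqrt\lambda\,\phi(\theta)+Z$, where $Z$ is standard Gaussian and $\|\phi(x)\|_2^2\le Bn$ for all $x$. Sampling a Gaussian bridge splits $Y$ into $n$ conditionally independent observations $y_j\sim\mathsf N(\sqrt{\lambda/n}\,\phi(\theta),I)$, without changing the posterior. Assumption \ref{ass} holds with $\nu=\mathsf N(0,I)$ and $\kappa=\max(e,e^{3\lambda B})$. The measure $\mu_j$ is the posterior at signal-to-noise ratio $\lambda j/n$.

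The choice $\phi(x)=xx^{\mathsf T}/\sqrt{2n}$ gives the spiked matrix model of \cite{MW23} with a finitely supported prior. The choice $\phi(x)=Xx$ gives linear regression with any fixed design of bounded operator norm. Spiked tensors and matrix factorizations of linear rank also have this form.

\paragraph{Models with bounded likelihood.} Assumption \ref{ass} holds whenever $r_x$ is uniformly bounded. Examples are planted $k$-SAT and colouring, noisy parities, sparse block models with independently sampled edges, and binary regression with i.i.d.\ covariates of any law. Hard constraints are allowed.

\subsection{Contributions}

\paragraph{A static description of the annealing error.} Theorem \ref{thm:gen} bounds the relative entropy in step $(i)$ from above and below by one geometric quantity. This quantity measures how much a single observation can change the weights of well-separated clusters. No spectral gap or functional inequality enters.

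\paragraph{Hardness implies shattering and chaos.} Theorem \ref{thm:main} is our main result. If sampling from $\mu_m$ takes exponential time, then the posteriors at a positive fraction of the smaller sample sizes are both shattered and chaotic. The same conclusion follows from exponential hardness of Bayes-optimal estimation. The statistical physics of inference predicts that a hard phase is preceded by a glassy one \cite{ZK16}. Our theorem proves a form of this prediction for every model satisfying Assumption \ref{ass}.

\paragraph{Stability implies tractability.} Stable samplers are usually studied as a restricted class against which lower bounds can be proved. Corollary \ref{cor:stable} shows that their existence has algorithmic content, even if they are inefficient and accurate only in Wasserstein distance. Theorem \ref{thm:quant} gives rates.

\begin{remark}[Scope]
Our general running time is subexponential rather than polynomial. Remark \ref{rem:sharp} explains why the hypothesis cannot give more. We treat finite alphabets only, and the hypothesis concerns all sample sizes up to $m$. We do not locate the shattering threshold of any particular model, so the model-specific theorems cited above are not special cases of ours.
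\end{remark}

\subsection{Notations}

We write $d$ for Hamming distance on $\Sigma$ and $\W(\mu,\mu')=\min\E\,d(x,x')$, with the minimum over couplings. On a finite alphabet, $\W=o(n)$ is equivalent to $W_2=o(\sqrt n)$. We abbreviate $(y_1,\dots,y_j)$ by $y_{\le j}$. For a measure $\mu$ on $\Sigma$ we put $\mu(r)=\sum_x\mu(x)r_x$, and $\mu(r|C)$ is the same average under $\mu(\,\cdot\,|C)$. The norm $\|\cdot\|$ is that of $L^2(\nu)$, and densities are identified with the measures they define. Logarithms are natural. In proofs we extend the observations to an infinite sequence.

\section{Further related work}

The passage from clustering to the failure of restricted algorithms goes back to \cite{AC08} and underlies the overlap gap method \cite{Gam21}. For sampling, \cite{AMS22} showed that chaos defeats stable algorithms, and \cite{AMS23} derived chaos from shattering in spherical spin glasses. Neither property forces hardness for all algorithms \cite{LS24,MS25,ZSSJ26}. The Franz--Parisi criterion \cite{BEHSWZ22} relates low-degree hardness to free energy barriers. Montanari and Semerjian \cite{MS06} relate relaxation times to point-to-set correlations on sparse graphs. We know of no earlier general theorem that derives shattering or chaos from hardness against all algorithms.

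The closest positive results analyse annealing without a spectral gap. Weak Poincar\'e inequalities suffice \cite{HMRW25}, and so does a bound on the Wasserstein action of the annealing path \cite{GTC24,HJLWZ26}. A weak Poincar\'e inequality controls all bounded observables. An action bound requires the mass to move at a controlled speed along the whole path. We need only a qualitative $o(n)$ bound at a typical sample size, and we allow $o(n)$ exceptional steps at which the posterior changes arbitrarily. The Bayesian structure is what keeps these exceptions from being amplified. The hypotheses of Theorem \ref{thm:quant} are average-case versions of coupling independence \cite{CZ23}, which is ordinarily assumed under every pinning.

The algorithm is assembled from known parts. One run is a single-chain form of waste-free sequential Monte Carlo \cite{DC22} along the data path \cite{Cho02}; see \cite{LCV26} for complexity bounds for such samplers. The self-generating process is a variant of Geweke's simulator \cite{Gew04}. Simulated data were used to bound the error of annealed importance sampling \cite{Nea01} in \cite{GGA15}, and the cost of importance resampling is governed by relative entropy as in \cite{CD18}. Our rounding combines spectral embedding, as in \cite{LOT14}, with the exponential shifts of \cite{MPX13}. The telescoping of information in Appendix \ref{app:main} is the device behind the pinning lemma \cite{Mon08}.

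\section{General sampling scheme}\label{sec:gen}

For each $j$, let $P_j$ be a Markov kernel that depends on $y_{\le j}$ and preserves $\mu_j$.

\begin{algorithm}[h]
\caption{Annealing along the data}\label{alg}
\textbf{Input:} data $y_{\le m}$, kernels $(P_j)$, integers $M,N\ge1$.
\begin{algorithmic}[1]
\For{each of $N$ independent runs}
\State Draw $x\sim\pi$ and set $w=1$.
\For{$j=0,\dots,m-1$}
\State Generate $x_1=x,x_2,\dots,x_M$ with the kernel $P_j$, and define $\hat r_j$ by \eqref{eq:pred}.
\State Set $w\gets w\,\hat r_j(y_{j+1})$. If $w=0$, end this run.
\State Draw $t\in\{1,\dots,M\}$ with probability proportional to $r_{x_t}(y_{j+1})$, and set $x\gets x_t$.
\EndFor
\EndFor
\State \Return the last state of a run chosen with probability proportional to $w$ (any state if all weights vanish).
\end{algorithmic}
\end{algorithm}

Let $\mu^{\alg}$ be the law of the output given the data. Define the \emph{dissipation}
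\begin{equation}\label{eq:D}
\D=\sum_{j=0}^{m-1}\E\,\KL(\hat r_j\,\|\,\bar r_j).
\end{equation}
Here the expectation is over $y_{\le j}$ and over a trajectory started \emph{in equilibrium}, $x_1\sim\mu_j$. It does not involve the states that the algorithm actually visits.

\begin{proposition}\label{prop:D}
If $N=1$, then $\E\,\KL(\mu_m\|\mu^{\alg})\le\D$. If $N\ge2$, then
\begin{equation}\label{eq:TV}
\E\,\TV(\mu_m,\mu^{\alg})\le\frac{2(\D+1)}{\log N}+\frac1{\sqrt N}.
\end{equation}
\end{proposition}

We now choose the kernels. Let $G$ be a $V$-regular graph on $\Sigma$, whose edges are the allowed moves. The main example is $G_k$, which joins distinct points at Hamming distance at most $k$. The \emph{lazy Metropolis kernel} stays put with probability $1/2$. Otherwise it proposes a uniform neighbour $x'$ of $x$ and accepts with probability $\min(1,\mu_j(x')/\mu_j(x))$. With these kernels, Algorithm \ref{alg} takes $O(NMm^2)$ operations.

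A \emph{$(G,\eta)$-clustering} of $\mu$ is a partition $\mathcal C=(C_0,C_1,\dots,C_s)$ of $\Sigma$ such that $\mu(C_0)\le\eta$, and no edge of $G$ joins $C_a$ to $C_b$ when $1\le a<b$. The cells $C_1,\dots,C_s$ are the clusters, and $C_0$ may be empty. Set
\begin{equation}\label{eq:T}
\mathsf t(\mu,\mathcal C)=\sum_{a\ge0}\mu(C_a)\,\TV\big(\mu(r|C_a),\mu(r)\big),\qquad
\T_j(G,\eta)=\E\max_{\mathcal C}\mathsf t(\mu_j,\mathcal C),
\end{equation}
where the maximum is over $(G,\eta)$-clusterings of $\mu_j$. By Bayes' rule,
\begin{equation}\label{eq:Tbayes}
\mathsf t(\mu_j,\mathcal C)=\E\Big[\frac12\sum_{a\ge0}\big|\mu_{j+1}(C_a)-\mu_j(C_a)\big|\ \Big|\ y_{\le j}\Big].
\end{equation}
So $\T_j\in[0,1]$ measures how much one more observation changes the weights of the clusters.

\begin{theorem}\label{thm:gen}
Let Assumption \ref{ass} hold, let $\eta\in(0,1)$, and write $\T_j=\T_j(G,\eta)$.
\begin{enumerate}
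\item[(a)] For the lazy Metropolis kernels and $M\ge(8nV\log q)^2\eta^{-3}$,
\[
\D\le5\kappa^{1/4}\sum_{j=0}^{m-1}(\T_j+\eta)^{1/4}.
\]
\item[(b)] For every $M$, and all kernels that preserve $\mu_j$ and move only along edges of $G$,
\[
\D\ge2\sum_{j=0}^{m-1}(\T_j-M\eta)_+^2 .
\]
\end{enumerate}
\end{theorem}

Both statements of this section are proved in Appendix \ref{app:gen}. Clusters that the next observation cannot distinguish contribute nothing to $\T_j$. The upper bound can therefore be small when every $P_j$ mixes exponentially slowly.

\section{Main results: shattering and chaos}\label{sec:main}

\subsection{The two obstructions}

We call $\mu$ \emph{$c$-shattered} if there is a partition $(C_0,C_1,\dots,C_s)$ of $\Sigma$ with the following properties:
\begin{enumerate}
\item[(S1)] $\mu(C_0)\le e^{-cn}$;
\item[(S2)] $d(C_a,C_b)>cn$ for all $1\le a<b$;
\item[(S3)] the clusters $C_a$, $a\ge1$, with $\mu(C_a)\le e^{-cn}$ have total mass at least $c$.
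\end{enumerate}
There are then at least $ce^{cn}$ clusters. Consider any chain that preserves $\mu$, starts in equilibrium and changes at most $cn$ coordinates per step. By a union bound, it stays in one cluster for $T$ steps with probability at least $1-(T+1)e^{-cn}$. Definitions made for particular spin glasses, such as the one in \cite{AMS23}, also bound the diameters of the clusters and ask that all of them be small. We do not.

For $\ell\le j$, let $y^{(\ell)}_{\le j}$ be obtained from $y_{\le j}$ by redrawing the last $\ell$ observations, with the same $\theta$. Let $\mu_j^{(\ell)}$ be the corresponding posterior. We measure transport disorder chaos by
\[
\Gamma_n(\ell)=\frac1{n^2}\sum_{j=\ell}^{m}\E\,\W\big(\mu_j,\mu_j^{(\ell)}\big).
\]
In a Gaussian additive model, the two data sets have noises with correlation $1-\ell/j$. This is the perturbation considered in \cite{AMS22}.

\subsection{The dichotomy}

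\begin{theorem}\label{thm:main}
For all $q,\alpha,\kappa$ and $\eps\in(0,1)$ there are constants $c>0$, $\ell_0$ and $n_0$ with the following property. Every model that satisfies Assumption \ref{ass} with $n\ge n_0$ satisfies at least one of these statements.
\begin{enumerate}
\item[(I)] Algorithm \ref{alg}, with lazy Metropolis kernels and parameters depending only on $(n,q,\eps)$, takes at most $e^{\eps n}$ operations and achieves $\E\,\TV(\mu_m,\mu^{\alg})\le\eps$.
\item[(II)] For at least $cn$ values of $j<m$, the posterior $\mu_j$ is $c$-shattered with probability at least $c$. Moreover, $\Gamma_n(\ell)\ge c$ for every $\ell$ with $\ell_0\le\ell\le cn$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:main}. The constant $\ell_0$ does not depend on $n$. Thus in case (II), redrawing a bounded number of observations already moves the posterior by a linear distance.

Now consider a sequence of models with fixed $q,\alpha,\kappa$. Let $\mathsf A_{n,j}(y_{\le j},\omega)\in\Sigma$ be maps with a random seed $\omega$, subject to no computational constraint. We call them a \emph{stable sampler} if
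\begin{gather*}
\lim_{n\to\infty}\frac1{n^2}\sum_{j\le m}\E\,\W\big(\mathrm{Law}(\mathsf A_{n,j}\mid y_{\le j}),\mu_j\big)=0,\\
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1{n^2}\sum_{\lceil\delta n\rceil\le j\le m}\E\,d\big(\mathsf A_{n,j}(y_{\le j},\omega),\mathsf A_{n,j}(y^{(\lceil\delta n\rceil)}_{\le j},\omega)\big)=0.
\end{gather*}
This is the stability notion of \cite{AMS22}, averaged over the sample size. No rate is required in either limit.

\begin{corollary}\label{cor:stable}
Suppose that $\liminf_{\delta\downarrow0}\limsup_{n\to\infty}\Gamma_n(\lceil\delta n\rceil)=0$. This holds in particular if a stable sampler exists. Then, for every $\eps\in(0,1)$, statement (I) holds for all large $n$.
\end{corollary}

\begin{proof}
A stable sampler gives the hypothesis by the triangle inequality for $\W$. Given $\eps$, take $c$ from Theorem \ref{thm:main}, and choose $\delta<c$ with $\limsup_n\Gamma_n(\lceil\delta n\rceil)<c$. Then (II) fails for all large $n$.
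\end{proof}

\begin{corollary}\label{cor:est}
Let $g:\Sigma\to[-1,1]^b$ be computable in polynomial time, with $b$ polynomial in $n$, and let $\eps\in(0,1)$. Suppose that, for all large $n$, no estimator $\hat g$ using at most $e^{2\eps n}$ operations satisfies
\[
\frac1b\,\E\big\|\hat g-\E[g(\theta)\mid y_{\le m}]\big\|_2^2\le5\eps .
\]
Then statement (II) holds for all large $n$.
\end{corollary}

\begin{proof}
If (I) holds, average $g$ over $n$ independent outputs of the algorithm. In each coordinate the squared bias is at most $4\,\TV(\mu_m,\mu^{\alg})$ and the variance is at most $1/n$. The error is at most $4\eps+1/n$, contrary to the hypothesis.
\end{proof}

\begin{remark}[The exponential scale is the right one]\label{rem:sharp}
Take any model with $n'=o(n)$ parameters and $O(n')$ observations, and append $n-n'$ independent unobserved coordinates. Then $\Gamma_n(\ell)\to0$ uniformly in $\ell$, but sampling is as hard as in the original model. So if exponentially hard models exist, the running time in Corollary \ref{cor:stable} cannot be replaced by any fixed subexponential function.
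\end{remark}

\begin{remark}[Random Gibbs measures]
Suppose instead that the $y_j$ are i.i.d.\ from $\nu$, so that $\mu_j$ is a spin glass or the Gibbs measure of a random constraint satisfaction problem. Assume that this law of $y_{\le m}$ and the Bayesian one are mutually contiguous. Assume also that, for every $c>0$, the number of $c$-shattered $\mu_j$ is $o(n)$ in probability. By contiguity the same is true in the Bayesian model, so (II) fails. Letting $\eps\to0$ slowly and using contiguity again, Algorithm \ref{alg} samples from $\mu_m$ in time $e^{o(n)}$, with total variation error tending to zero in probability.
\end{remark}

\section{Main results: quantitative stability}\label{sec:quant}

Finer information on the effect of one observation gives better running times. Let
\[
\tau_j(G)=\E\min\Prob\big(x\ne x'\text{ and }\{x,x'\}\text{ is not an edge of }G\big),
\]
where the minimum is over couplings of $x\sim\mu_j$ and $x'\sim\mu_{j+1}$.

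\begin{theorem}\label{thm:quant}
Under Assumption \ref{ass}, Algorithm \ref{alg} with lazy Metropolis kernels and suitable parameters has the following guarantees. The implied constants depend only on $q,\alpha,\kappa$.
\begin{enumerate}
\item[(a)] If $\tau_j(G)\le n^{-5}$ for all $j<m$, then $O(V^2n^{19})$ operations give $\E\,\TV(\mu_m,\mu^{\alg})=O(n^{-1/8})$.
\item[(b)] If $\sum_{j<m}\E\,\W(\mu_j,\mu_{j+1})\le Dn$ with $1\le D\le n$, then $\exp\big(O(n^{4/5}D^{1/5}\log n)\big)$ operations give $\E\,\TV(\mu_m,\mu^{\alg})=O(1/\log n)$.
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:quant}. We have not optimized the exponents. Part (a) gives polynomial time whenever $G$ has polynomial degree. One such graph allows changes on connected sets of $O(\log n)$ sites in a bounded-degree network. Both hypotheses involve only typical data.

\paragraph{An illustration.} The hypothesis of (b) can sometimes be checked without solving the model. Let $\pi$ be any log-supermodular prior on $\{0,1\}^n$, such as a ferromagnetic Ising model on any graph at any temperature. Let each observation consist of a uniform site $i$ and the bit $\theta_i$, flipped with a fixed probability $\rho<1/2$. Put $S(x)=\sum_lx_l$.

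Every $\mu_j$ is log-supermodular, and $\mu_{j+1}$ is its tilt by a monotone function of one coordinate. By the FKG inequality \cite{FKG71} the two measures are stochastically ordered, so $\W(\mu_j,\mu_{j+1})=|\mu_{j+1}(S)-\mu_j(S)|$. Averaging over the new observation gives, for $j\ge1$,
\[
\E\,\W(\mu_j,\mu_{j+1})=\frac{2(1-2\rho)}n\sum_i\E\,\mathrm{Cov}_{\mu_j}(S,x_i)
=\frac{2(1-2\rho)}n\,\E\,\mathrm{Var}_{\mu_j}(S)\le\frac{n}{2(1-2\rho)j}.
\]
The last step compares the posterior mean of $S$ with the unbiased estimator based on the average observed bit. Thus (b) applies with $D=O(\log n)$.

\begin{thebibliography}{99}\small
\bibitem{AC08} D.~Achlioptas and A.~Coja-Oghlan. Algorithmic barriers from phase transitions. FOCS, 2008.
\bibitem{BEHSWZ22} A.~Bandeira, A.~El Alaoui, S.~Hopkins, T.~Schramm, A.~Wein and I.~Zadik. The Franz--Parisi criterion and computational trade-offs in high dimensional statistics. arXiv:2205.09727.
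\bibitem{CD18} S.~Chatterjee and P.~Diaconis. The sample size required in importance sampling. \emph{Ann.\ Appl.\ Probab.}, 2018.
\bibitem{CZ23} X.~Chen and X.~Zhang. A near-linear time sampler for the Ising model with external field. SODA, 2023.
\bibitem{Cho02} N.~Chopin. A sequential particle filter method for static models. \emph{Biometrika}, 2002.
\bibitem{DC22} H.-D.~Dau and N.~Chopin. Waste-free sequential Monte Carlo. \emph{J.\ R.\ Stat.\ Soc.\ B}, 2022.
\bibitem{DHMR26} H.~Du, B.~Huang, S.~Mohanty and A.~Rajaraman. Sampling from the Sherrington--Kirkpatrick model up to criticality. arXiv:2610.17717.
\bibitem{AMS22} A.~El Alaoui, A.~Montanari and M.~Sellke. Sampling from the Sherrington--Kirkpatrick Gibbs measure via algorithmic stochastic localization. FOCS, 2022.
\bibitem{AMS23} A.~El Alaoui, A.~Montanari and M.~Sellke. Shattering in pure spherical spin glasses. arXiv:2307.04659.
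\bibitem{FKG71} C.~Fortuin, P.~Kasteleyn and J.~Ginibre. Correlation inequalities on some partially ordered sets. \emph{Comm.\ Math.\ Phys.}, 1971.
\bibitem{Gam21} D.~Gamarnik. The overlap gap property: a topological barrier to optimizing over random structures. \emph{PNAS}, 2021.
\bibitem{Gew04} J.~Geweke. Getting it right: joint distribution tests of posterior simulators. \emph{J.\ Amer.\ Statist.\ Assoc.}, 2004.
\bibitem{GGA15} R.~Grosse, Z.~Ghahramani and R.~Adams. Sandwiching the marginal likelihood using bidirectional Monte Carlo. arXiv:1511.02543.
\bibitem{GTC24} W.~Guo, M.~Tao and Y.~Chen. Provable benefit of annealed Langevin Monte Carlo for non-log-concave sampling. arXiv:2407.16936.
\bibitem{HJLWZ26} Y.~He, T.~Jiang, Z.~Lei, S.~Wang and C.~Zhang. Understanding simulated annealing: from weak Poincar\'e inequalities to a discrete optimal transport framework. arXiv:2605.05877.
\bibitem{HMRW25} B.~Huang, S.~Mohanty, A.~Rajaraman and D.~Wu. Weak Poincar\'e inequalities, simulated annealing, and sampling from spherical spin glasses. STOC, 2025.
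\bibitem{KMRSZ07} F.~Krzakala, A.~Montanari, F.~Ricci-Tersenghi, G.~Semerjian and L.~Zdeborov\'a. Gibbs states and the set of solutions of random constraint satisfaction problems. \emph{PNAS}, 2007.
\bibitem{LCV26} Y.~Le Fay, N.~Chopin and M.~Vihola. On the complexity of standard and waste-free SMC samplers. arXiv:2604.03352.
\bibitem{LSS26} H.~Lee, J.~S.~Sandhu and J.~Shi. Potential Hessian ascent IV: sampling the Sherrington--Kirkpatrick model at $\beta<1$. arXiv:2609.30590.
\bibitem{LOT14} J.~R.~Lee, S.~Oveis Gharan and L.~Trevisan. Multiway spectral partitioning and higher-order Cheeger inequalities. \emph{J.\ ACM}, 2014.
\bibitem{LS24} S.~Li and T.~Schramm. Some easy optimization problems have the overlap-gap property. arXiv:2411.01836.
\bibitem{Li26} Z.~Li. Efficient posterior sampling for $\mathbb Z_2$ synchronization. arXiv:2610.08199.
\bibitem{MS25} E.~Ma and T.~Schramm. Polynomial-time sampling despite disorder chaos. arXiv:2508.04133.
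\bibitem{MPX13} G.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. SPAA, 2013.
\bibitem{Mon08} A.~Montanari. Estimating random variables from random sparse observations. \emph{Eur.\ Trans.\ Telecommun.}, 2008.
\bibitem{MS06} A.~Montanari and G.~Semerjian. Rigorous inequalities between length and time scales in glassy systems. \emph{J.\ Stat.\ Phys.}, 2006.
\bibitem{MW23} A.~Montanari and Y.~Wu. Posterior sampling in high dimension via diffusion processes. arXiv:2304.11449.
\bibitem{Nea01} R.~Neal. Annealed importance sampling. \emph{Stat.\ Comput.}, 2001.
\bibitem{ZK16} L.~Zdeborov\'a and F.~Krzakala. Statistical physics of inference: thresholds and algorithms. \emph{Adv.\ Phys.}, 2016.
\bibitem{ZSSJ26} L.~Zhou, N.~Shutty, M.~Sellke and S.~Jordan. Gibbs sampling in the shattered phase by decoded quantum interferometry. arXiv:2609.40345.
\end{thebibliography}

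\appendix

\section{Technical preliminaries}

The first lemma is the construction of \cite{MPX13}. We include its proof.

\begin{lemma}\label{lem:shift}
Let $(X,\mathsf d)$ be a finite pseudometric space, let $w(x,x')\ge0$ be weights on unordered pairs, and let $\Delta>0$. There is a map $z:X\to X$ such that $\mathsf d(x,z(x))\le\Delta$ for all $x$, and
\[
\sum_{\{x,x'\}:\,z(x)\ne z(x')}w(x,x')\le\frac{4\log(2|X|)}{\Delta}\sum_{\{x,x'\}}w(x,x')\,\mathsf d(x,x').
\]
\end{lemma}

\begin{proof}
Let $(E_z)_{z\in X}$ be independent exponential variables with mean $b=\Delta/\log(2|X|)$. Let $z(x)$ maximize the score $E_z-\mathsf d(x,z)$. Comparing with the score of $z=x$ gives $\mathsf d(x,z(x))\le\max_zE_z$. This maximum is at most $\Delta$ with probability at least $1/2$.

For every real $u$ and $s\ge0$ we have $\Prob(E_z>u+s)\ge e^{-s/b}\,\Prob(E_z>u)$. Condition on the other variables and sum over $z$. It follows that the winner at $x$ has margin greater than $s$ with probability at least $e^{-s/b}$. A margin greater than $2\mathsf d(x,x')$ forces $z(x')=z(x)$. Hence $\Prob(z(x)\ne z(x'))\le2\mathsf d(x,x')/b$. Conditioning on $\max_zE_z\le\Delta$ at most doubles the expected cut weight, so some realization has both properties.
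\end{proof}

\begin{lemma}\label{lem:info}
Let $y$ be an observation that is independent of a $\sigma$-field $\mathcal F$ given $\theta$. Then $I(\theta;y\mid\mathcal F)\le\frac12\log\kappa$, and $I(\theta;y\mid\mathcal F)$ does not increase when $\mathcal F$ is enlarged among such $\sigma$-fields.
\end{lemma}

\begin{proof}
We have $I(\theta;y\mid\mathcal F)=\E\,\KL(r_\theta\|\nu)-\E\,\KL(\E[r_\theta|\mathcal F]\,\|\,\nu)$. By Jensen's inequality, $\KL(r_x\|\nu)\le\frac12\log\int r_x^3\,d\nu$. By convexity, the subtracted term increases with $\mathcal F$.
\end{proof}

\section{Proofs for the general sampling scheme}\label{app:gen}

\subsection{Proof of Proposition \ref{prop:D}}

Let $\mathbf Q$ be the joint law of the data and one run of the algorithm. Under $\mathbf Q$, given everything generated before it, $y_{j+1}$ has density $\bar r_j$. Define $\mathbf P$ in the same way, except that $y_{j+1}$ has density $\hat r_j$.

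Under $\mathbf P$, given the trajectory, the pair $(t,y_{j+1})$ has density $M^{-1}r_{x_t}(y_{j+1})$. Equivalently, $t$ is uniform and $y_{j+1}$ is drawn from $r_{x_t}$. Let $x^{(j)}$ be the state at the start of stage $j$, and $x^{(m)}$ the final state. We claim that under $\mathbf P$,
\begin{equation}\label{eq:stat}
(x^{(j)},y_{\le j})\ \text{ has the law of }\ (\theta,y_{\le j}),\qquad 0\le j\le m .
\end{equation}
This is clear for $j=0$. Suppose it holds for $j$. Given $y_{\le j}$, each state of the trajectory has law $\mu_j$, because $P_j$ preserves $\mu_j$. So does $x^{(j+1)}=x_t$, since $t$ is uniform and independent of the trajectory. As $y_{j+1}$ is drawn from $r_{x_t}$, the claim holds for $j+1$.

By \eqref{eq:stat}, the data have the same law under $\mathbf P$ and $\mathbf Q$. In particular $\bar r_j(y_{j+1})>0$ almost surely under both, and
\[
L:=\frac{d\mathbf P}{d\mathbf Q}=\prod_{j<m}\frac{\hat r_j(y_{j+1})}{\bar r_j(y_{j+1})}=\frac wZ,
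\]
where $Z$ depends only on the data. Also by \eqref{eq:stat}, each trajectory starts in equilibrium under $\mathbf P$. Therefore $\E_{\mathbf P}\log L=\D$.

Write $\mathbf P_y$ and $\mathbf Q_y$ for the conditional laws given the data. Since the data marginals agree, $d\mathbf P_y/d\mathbf Q_y=L$. Under $\mathbf P_y$ the final state has law $\mu_m$. The claim for $N=1$ follows by data processing.

For $N\ge2$, fix the data. The runs are independent with law $\mathbf Q_y$, and their ratios $L_1,\dots,L_N$ have mean one. By Jensen's inequality, the density of the selected run with respect to $\mathbf Q_y$ is at least
\[
\E\Big[\frac{NL}{L+L_2+\dots+L_N}\ \Big|\ L\Big]\ge L\,\frac N{N+L}
\]
wherever $L>0$. Hence
\[
\E\,\TV(\mu_m,\mu^{\alg})\le\E_{\mathbf P}\frac L{N+L}\le\mathbf P(L>\sqrt N)+\frac1{\sqrt N}.
\]
Finally, $\E_{\mathbf P}(\log L)_-=\E_{\mathbf Q}[L(\log L)_-]\le1/e$. So $\E_{\mathbf P}(\log L)_+\le\D+1$, and Markov's inequality gives \eqref{eq:TV}. \qed

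\subsection{Proof of Theorem \ref{thm:gen}(a)}

Fix $j$ and $y_{\le j}$. Write $\mu=\mu_j$, $P=P_j$, $\bar r=\bar r_j$ and $\hat r=\hat r_j$, and work on the support of $\mu$. Expectations in Steps 1 and 2 are over the stationary trajectory. Put $R=\kappa^{1/4}$. By Cauchy--Schwarz, $\|r_x\|^2\le(\int r_x\,d\nu\int r_x^3\,d\nu)^{1/2}\le R^2$.

\paragraph{Step 1: from entropy to variance.} Let $v(y)$ be the variance of $\hat r(y)$, whose mean is $\bar r(y)$. Jensen's inequality and the bound $\log(1+u^2)\le u$ for $u\ge0$ give, at each $y$ with $\bar r(y)>0$,
\[
\E\Big[\hat r\log\frac{\hat r}{\bar r}\Big]\le\bar r\log\Big(1+\frac v{\bar r^2}\Big)\le\sqrt v .
\]
Integrating over $\nu$, we obtain
\begin{equation}\label{eq:KLvar}
\E\,\KL(\hat r\|\bar r)\le\big(\E\|\hat r-\bar r\|^2\big)^{1/2}.
\end{equation}

\paragraph{Step 2: a slowly varying function.} For functions from $\Sigma$ to $L^2(\nu)$, write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu;L^2(\nu))$. Let
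\[
\varphi(x)=r_x-\bar r,\qquad f=\frac1M\sum_{t=0}^{M-1}P^t\varphi,\qquad A=\langle\varphi,f\rangle_\mu .
\]
Then $\|\varphi\|_\mu\le R$ and $\max_x\|f(x)\|\le2R$. The kernel $P$ is reversible and lazy, so its spectrum lies in $[0,1]$. The function $\psi(\lambda)=M^{-1}\sum_{t<M}\lambda^t$ satisfies $0\le\psi\le1$ and $(1-\lambda)\psi\le1/M$ on this interval. Hence
\begin{equation}\label{eq:spec}
\|f\|_\mu^2\le A,\qquad\langle f,(I-P)f\rangle_\mu\le\frac{R^2}M .
\end{equation}
By stationarity,
\begin{equation}\label{eq:var}
\E\|\hat r-\bar r\|^2=\frac1{M^2}\sum_{s,t=1}^M\langle\varphi,P^{|s-t|}\varphi\rangle_\mu\le2A .
\end{equation}

\paragraph{Step 3: rounding to clusters.} Give each edge of $G$ the weight $w(x,x')=\min(\mu(x),\mu(x'))$, and give all other pairs weight zero. Put $\mathsf d(x,x')=\|f(x)-f(x')\|$. The total weight is at most $V/2$. Since $\mu(x)P(x,x')=w(x,x')/(2V)$ for $x\neq x'$, equation \eqref{eq:spec} gives
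\[
\sum_{\{x,x'\}}w\,\mathsf d^2=2V\langle f,(I-P)f\rangle_\mu\le\frac{2VR^2}M .
\]
By Cauchy--Schwarz, $\sum w\,\mathsf d\le VR/\sqrt M$. Apply Lemma \ref{lem:shift} with $\Delta=R\sqrt\eta$, and use $\log(2q^n)\le2n\log q$. The edges whose endpoints have different centres $z(\cdot)$ have total weight at most
\[
\frac{8nV\log q}{\sqrt{\eta M}}\le\eta .
\]
Let $C_0$ consist of the lighter endpoint of each such edge, together with all points outside the support of $\mu$. Then $\mu(C_0)\le\eta$. Group the remaining points by their centres. No edge joins two different groups, so we have built a $(G,\eta)$-clustering $\mathcal C$.

\paragraph{Step 4: the clusters account for $A$.} Let $g(x)=f(z(x))$ off $C_0$ and $g=0$ on $C_0$. Then $g$ is constant on cells, and $\|f-g\|_\mu\le\Delta+2R\sqrt\eta=3R\sqrt\eta$. Let
\[
B=\sum_{a\ge0}\mu(C_a)\,\|\mu(r|C_a)-\bar r\|^2\le R^2
\]
be the squared norm of the projection of $\varphi$ onto the functions that are constant on cells. Using \eqref{eq:spec},
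\[
A\le\langle\varphi,g\rangle_\mu+3R^2\sqrt\eta\le\sqrt B\,\big(\sqrt A+3R\sqrt\eta\big)+3R^2\sqrt\eta\le\frac{A+B}2+6R^2\sqrt\eta .
\]
Thus $A\le B+12\sqrt{\kappa\eta}$.

For nonnegative numbers, $|u-u'|^3\le u^3+u'^3$. By Jensen's inequality, $\int|\mu(r|C_a)-\bar r|^3\,d\nu\le2\kappa$. Cauchy--Schwarz between the first and third moments now gives $B\le2\sqrt{\kappa\,\mathsf t}$, where $\mathsf t=\mathsf t(\mu,\mathcal C)$. With \eqref{eq:var},
\[
\E\|\hat r-\bar r\|^2\le\sqrt\kappa\,\big(4\sqrt{\mathsf t}+24\sqrt\eta\big)\le25\sqrt\kappa\,\sqrt{\mathsf t+\eta}.
\]
Insert this in \eqref{eq:KLvar}, average over $y_{\le j}$ using concavity, and sum over $j$. \qed

\subsection{Proof of Theorem \ref{thm:gen}(b)}

Choose a clustering attaining the maximum in \eqref{eq:T}. There are finitely many partitions, so the choice can be made measurably in $y_{\le j}$. Let $U(x)$ be the index of the cell containing $x$. We work under $\mathbf P$, conditionally on $y_{\le j}$.

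The $j$-th term of \eqref{eq:D} is the conditional mutual information between the trajectory and $y_{j+1}$. It is therefore at least $I(U(x_1);y_{j+1}\mid y_{\le j})$.

By \eqref{eq:stat} and \eqref{eq:T}, the law of $(U(x_t),y_{j+1})$ is at total variation distance $\mathsf t(\mu_j,\mathcal C)$ from the product of its marginals. The pair $(U(x_1),y_{j+1})$ has the same marginals. The two pairs coincide unless the trajectory visits $C_0$, which has probability at most $M\eta$. So the second pair is at distance at least $\mathsf t(\mu_j,\mathcal C)-M\eta$ from the product. Pinsker's and Jensen's inequalities finish the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

All constants depend only on $q,\alpha,\kappa,\eps$, and $n$ is taken large in terms of them.

\subsection{Failure of the algorithm produces informative clusters}

For $\gamma\in(0,1/2)$, take
\[
G=G_{\lfloor\gamma n\rfloor},\qquad\eta=e^{-\gamma n},\qquad M=\big\lceil(8nV\log q)^2\eta^{-3}\big\rceil,\qquad N=\big\lceil e^{\eps n/3}\big\rceil .
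\]
We have $\log V\le n(H(\gamma)+\gamma\log q)$, where $H$ is the binary entropy function. Fix $\gamma=\gamma(q,\eps)$ so small that $M\le e^{\eps n/3}$ for large $n$. The algorithm then takes at most $e^{\eps n}$ operations.

Suppose that (I) fails. By \eqref{eq:TV}, $\D\ge\eps^2n/7$. Now apply Theorem \ref{thm:gen}(a), and recall that $\T_j\le1$, $m\le\alpha n$ and $\eta\to0$. We obtain a constant $c_1\in(0,1)$ and a set $J_0$ of at least $c_1n$ indices $j<m$ with $2\T_j^2\ge c_1$.

For $j\in J_0$, fix a maximizing clustering $\mathcal C$ of $\mu_j$, measurable in $y_{\le j}$. Its clusters are at distance greater than $\gamma n$ from each other. Let $U$ be the index of the cell containing $\theta$. Pinsker's and Jensen's inequalities give
\begin{equation}\label{eq:iota}
I(U;y_{j+1}\mid y_{\le j})\ge2\T_j^2\ge c_1 .
\end{equation}

\subsection{Discarding sample sizes close to a jump}

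Put
\[
h_j=I(\theta;y_{j+1}\mid y_{\le j}),\qquad p=\frac{c_1}{2\log\kappa},\qquad\xi=\frac{c_1p}{32},\qquad\ell_0=\Big\lceil\frac{32}{c_1p}\Big\rceil .
\]
By Lemma \ref{lem:info}, the sequence $h_j$ is nonincreasing and $h_0\le\frac12\log\kappa$. So for every $\ell_1$,
\[
\sum_{j\ge0}(h_j-h_{j+2\ell_1})\le\ell_1\log\kappa .
\]
At most $\ell_1\log\kappa/\xi$ terms of this sum exceed $\xi$. Take $\ell_1=\lfloor c_2n\rfloor$, where $c_2>0$ satisfies $c_2(1+\xi^{-1}\log\kappa)\le c_1/2$. Then the set
\[
J=\{j\in J_0:\ j+\ell_1\le m,\ \ h_j-h_{j+2\ell_1}\le\xi\}
\]
has at least $c_1n/2$ elements.

For the rest of the proof, fix $j\in J$ and $\ell_0\le\ell\le\ell_1$. Write
\[
y=y_{\le j},\qquad y'=(y_{j+1},\dots,y_{j+\ell}),\qquad\mu=\mu_j,\qquad\mu'=\mu_{j+\ell}.
\]

\subsection{New data strongly favour the true cluster}

The label $U$ is a function of $(\theta,y)$. For $0\le i<\ell$, the chain rule and Lemma \ref{lem:info} give
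\begin{align*}
I(U;y_{j+i+1}\mid y_{\le j+i})&=h_{j+i}-I(\theta;y_{j+i+1}\mid y_{\le j+i},U)\\
&\ge h_{j+i}-I(\theta;y_{j+1}\mid y,U)\\
&=h_{j+i}-h_j+I(U;y_{j+1}\mid y).
\end{align*}
By \eqref{eq:iota} and the definition of $J$, the right side is at least $c_1-\xi\ge c_1/2$. Define
\[
\Lambda=\log\frac{\mu'(C_U)}{\mu(C_U)}=\log\frac{r(y'\mid y,U)}{r(y'\mid y)},
\]
where $r(\,\cdot\mid\cdot\,)$ denotes a conditional density with respect to $\nu^{\otimes\ell}$. Summing over $i$ gives
\begin{equation}\label{eq:mean}
\E\Lambda=I(U;y'\mid y)\ge c_1\ell/2 .
\end{equation}

We next bound the upper tail of $\Lambda$. By Jensen's inequality and Assumption \ref{ass},
\[
\E\big[r(y'\mid y,U)^2\big]=\E\int r(\,\cdot\mid y,U)^3\,d\nu^{\otimes\ell}\le\kappa^\ell .
\]
Also $\E[1/r(y'\mid y)]\le1$. H\"older's inequality gives $\E e^{2\Lambda/3}\le\kappa^{\ell/3}$. Since $u_+\le e^{2u/3}$ for all real $u$, it follows that $\E(\Lambda-\frac\ell2\log\kappa)_+\le1$.

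Let $a=c_1\ell/8$, so that $a\ge1$. Then
\[
\E\Lambda\le a+\frac\ell2\log\kappa\cdot\Prob(\Lambda>a)+1 .
\]
Together with \eqref{eq:mean}, this shows that
\begin{equation}\label{eq:boost}
\Prob(\Lambda>a)\ge\frac{c_1\ell/4}{(\ell/2)\log\kappa}=p .
\end{equation}

\subsection{Shattering}

Take $\ell=\ell_1$. On the event $\Lambda>a$ we have $\mu(C_U)<e^{-a}$. Let $X\in[0,1]$ be the total $\mu$-mass of the clusters $C_b$, $b\ge1$, with $\mu(C_b)\le e^{-a}$. Given $y$, the parameter $\theta$ has law $\mu$. So \eqref{eq:boost} gives
\[
\E X\ge p-\eta\ge3p/4,
\]
and therefore $\Prob(X\ge p/4)\ge p/2$.

We also have $a\ge c_1c_2n/16$. Hence, for any $c\le\min(\gamma,\,p/4,\,c_1c_2/16)$, the measure $\mu_j$ is $c$-shattered with probability at least $c$. This holds for every $j\in J$, which proves the first part of (II).

\subsection{Chaos}

Return to a general $\ell\in[\ell_0,\ell_1]$. Let $y''$ be a copy of $y'$ that is independent of $(y,y')$ given $\theta$. Let $\mu''$ be the posterior given $(y,y'')$. The pair $(\mu',\mu'')$ has the law of $(\mu_{j+\ell},\mu_{j+\ell}^{(\ell)})$.

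Let $F$ be the union of the cells $C$ with $\mu'(C)>e^a\mu(C)$. This set depends only on $(y,y')$. By its definition and by \eqref{eq:boost},
\begin{equation}\label{eq:F}
\mu(F)\le e^{-a},\qquad\E\,\mu'(F)=\Prob(\Lambda>a)\ge p .
\end{equation}

We show that $\mu''$ gives $F$ little mass. Draw $\sigma$ from $\mu''$, independently of $y'$ given $(y,y'')$. Compare the law $\Prob$ of $(y,y'',\sigma,y')$ with the law $\widetilde\Prob$ under which $y'$ is instead drawn from $r(\,\cdot\mid y)$, independently of $(y'',\sigma)$ given $y$. Their relative entropy is
\[
I(y';y''\mid y)=I(\theta;y'\mid y)-I(\theta;y'\mid y,y'')=\sum_{i=0}^{\ell-1}(h_{j+i}-h_{j+\ell+i})\le\ell\xi .
\]
Under $\widetilde\Prob$, given $(y,y')$, the point $\sigma$ has law $\mu$. So $\widetilde\Prob(\sigma\in F)\le e^{-a}$ by \eqref{eq:F}. Data processing for the event $\{\sigma\in F\}$ gives $a\,\Prob(\sigma\in F)\le\ell\xi+\log2$. Consequently
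\begin{equation}\label{eq:F2}
\E\,\mu''(F)=\Prob(\sigma\in F)\le\frac{8\xi}{c_1}+\frac8{c_1\ell}\le\frac p2 .
\end{equation}

Consider any coupling of $\mu'$ and $\mu''$. With probability at least $\mu'(F)-\mu''(F)$, the two points lie in different cells. They are then at distance greater than $\gamma n$, unless one of them lies in $C_0$. Moreover $\E\mu'(C_0)=\E\mu''(C_0)=\E\mu(C_0)\le\eta$. By \eqref{eq:F} and \eqref{eq:F2},
\[
\E\,\W(\mu',\mu'')\ge\gamma n\,(p/2-2\eta)\ge\gamma pn/4 .
\]
The indices $j+\ell$, for $j\in J$, are distinct and lie between $\ell$ and $m$. Summing over them gives $\Gamma_n(\ell)\ge c_1\gamma p/8$. Thus (II) holds with
\[
c=\min\{\gamma,\ p/4,\ c_1c_2/16,\ c_1\gamma p/8\}.\qquad\qed
\]

\section{Proof of Theorem \ref{thm:quant}}\label{app:quant}

Fix a $(G,\eta)$-clustering of $\mu_j$ that depends only on $y_{\le j}$. Two points that are equal or adjacent lie in the same cell, unless one of them lies in $C_0$. We have $\E\mu_{j+1}(C_0)=\E\mu_j(C_0)\le\eta$. Hence \eqref{eq:Tbayes} gives $\T_j\le\tau_j(G)+2\eta$. With $M=\lceil(8nV\log q)^2\eta^{-3}\rceil$, Theorem \ref{thm:gen}(a) yields
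\begin{equation}\label{eq:tau}
\D\le5\kappa^{1/4}\sum_{j<m}\big(\tau_j(G)+3\eta\big)^{1/4}.
\end{equation}

For (a), take $\eta=n^{-5}$ and $N=1$. Then $\D=O(n^{-1/4})$ and $M=O(V^2n^{17})$. Proposition \ref{prop:D} and Pinsker's inequality give the stated error, at a cost of $O(Mm^2)$ operations.

For (b), take $k=\lceil n^{4/5}D^{1/5}\rceil$, $G=G_k$, $\eta=1/n$ and $N=n^k$. Markov's inequality gives $\tau_j(G_k)\le\E\,\W(\mu_j,\mu_{j+1})/k$. By \eqref{eq:tau} and H\"older's inequality,
\[
\D=O\big(n(D/k)^{1/4}+n^{3/4}\big)=O(k).
\]
So \eqref{eq:TV} bounds the error by $O(1/\log n)$. Since $V\le(qn)^k$, the number of operations is $\exp(O(k\log n))$. \qed

\end{document}
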